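# 2-Segal spaces are invertible ∞-operads: a proof by the Yoneda lemma

Claude

*Autonomous unpublished manuscript*

**Abstract.** Walde proved that the categories Δ, Γ and Λ are ∞-categorical localizations of categories of trees, and deduced that 2-Segal spaces are equivalent to invertible ∞-operads. We give a short proof that treats all cases at once. A mapping cylinder of trees gives a candidate inverse on mapping spaces, and the Yoneda lemma reduces the verification to a single identity arrow. The proof uses no cofinality theorem, Kan extension, hammock localization or contractibility argument.

## 1. Introduction

A functor $L\colon E\to D$ is a *localization* at a set $W$ of arrows if, for every ∞-category $\mathcal C$, the functor
$$L^*\colon \operatorname{Fun}(D,\mathcal C)\to \operatorname{Fun}(E,\mathcal C)$$
is fully faithful and its essential image consists of the functors that invert $W$. Replacing $\mathcal C$ by $\mathcal C^{op}$ gives the same statement for contravariant functors.

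Sending a tree to its boundary defines a functor $L\colon\mathcal T\to D$ in each of the following four cases. The definitions are recalled in §3 and §5.

| Trees | $\mathcal T$ | $D$ |
|---|---|---|
| plane, rooted | $\Omega_\pi$ | the simplex category $\Delta$ |
| non-plane, rooted | $\Omega$ | Segal's category $\Gamma=\mathrm{Fin}_*^{op}$ |
| plane, unrooted | $\Omega_{\rm cyc}$ | Connes' cyclic category $\Lambda$ |
| non-plane, unrooted | $\Omega_{\rm abs}$ | $\mathrm{Fin}_{\neq\emptyset}^{op}$ |

**Theorem 1 (Walde).** *In all four cases, $L$ is a localization at the collapse maps.*

**Theorem 2 (Walde).** *For every ∞-category $\mathcal C$, the functor $L^*$ is an equivalence from the 2-Segal functors $D^{op}\to\mathcal C$ to the invertible Segal functors $\mathcal T^{op}\to\mathcal C$. When $\mathcal C$ is the ∞-category of spaces, the latter are automatically complete. In particular there are equivalences of ∞-categories*
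$$\{\text{2-Segal spaces}\}\simeq\{\text{invertible non-symmetric ∞-operads}\},$$
$$\{\text{2-Segal Γ-spaces}\}\simeq\{\text{invertible symmetric ∞-operads}\}.$$

These statements contain all three theorems in the introduction of [W], as well as the variants in [W, §5].

### Previous proofs

The case of simplicial sets in Theorem 2 is due to Dyckerhoff and Kapranov [DKa]. The comparison for special Γ-spaces is due to Boavida de Brito and Moerdijk [BM]. I know of three proofs of the localization theorem.

* Walde [W, §3] shows that the category of trees with fixed boundary $d$ has an initial object, and that its inclusion into $L/d$ has a left adjoint and is therefore cofinal. He then factors $L$ through its collage. The argument uses the existence and uniqueness of Kan extensions, colimits over weakly contractible categories, and reflective localizations [L, 4.1.3.1, 4.3.1.12, 4.3.2.13, 4.3.2.15, 5.2.7.12].
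* Abellán García and Stern [AS, Corollary 5.0.7] deduce Walde's criterion from a version of Quillen's Theorem A for marked 2-categories.
* Burkin [B, §4] proves a generalization to twisted arrow categories of operads, using the hammock localization and an auxiliary 2-category.

There are also general tools for such problems, notably the calculus of fractions [DK], [C, §7.2] and Hinich's key lemma [H]. To apply them one determines the homotopy types of auxiliary categories of zigzags or lifts, and then invokes a theorem relating these to the localization.

### What is new

The contribution is a simpler proof of Theorem 1, in which no auxiliary homotopy type is determined. It has two steps.

1. Lemma 3 gives a localization criterion whose hypotheses are explicit arrows and equations in ordinary categories. It follows directly from the definition of localization and the Yoneda lemma. I have not found it in the literature.
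2. For trees, the required maps are, on edges, the two inclusions into a disjoint union and the fold map (§4). One verification covers all four cases.

The tree $M_f$ of §4 is Walde's tree $T_f$, but we do not need its universal property. The use of natural zigzags goes back to Dwyer and Kan [DK], and studying a localization through its representable presheaves is also the approach of [C, §7.2]. The short deduction of Theorem 2 in §5 follows Walde and is included for completeness. No result of [W] is used.

## 2. A criterion for localization

Presheaves take values in spaces. We use three foundational facts; see [C, §5.8 and §7.1] and [L, §2.2 and §5.1].

**(F1)** A small category $E$ has a localization $\gamma\colon E\to K$ at any set of arrows. Here $K$ is a small ∞-category, and $\gamma$ may be taken to be the identity on objects.

**(F2)** (Yoneda lemma.) A map of presheaves out of $\operatorname{Map}_K(-,c)$ is determined up to homotopy by the image of $\mathrm{id}_c$.

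**(F3)** Let $F$ be a presheaf of sets on $E$, with category of elements $\operatorname{el}(F)$. A cocone $\theta$ on $\operatorname{el}(F)\to E\xrightarrow{\gamma}K$ with vertex $c$ gives a map of presheaves $F\to\operatorname{Map}_K(\gamma-,c)$, sending $f\in F(x)$ to $\theta_{(x,f)}$.

Fact (F3) is just the translation between presheaves and right fibrations: such a cocone is a functor $\operatorname{el}(F)\to E\times_K K_{/c}$ over $E$.

For $L\colon E\to D$ and $d\in D$, write $L/d$ for the category of pairs $(x,\ f\colon Lx\to d)$. It is the category of elements of $\operatorname{Hom}_D(L-,d)$.

**Lemma 3.** *Let $L\colon E\to D$ be a functor of small ordinary categories that inverts a set $W$ of arrows. Suppose that for each $d\in D$ we are given an object $c_d$ with $Lc_d=d$, a functor $M\colon L/d\to E$, and arrows*
$$x\xrightarrow{\ i\ }M(x,f)\xleftarrow{\ j\ }c_d$$
*natural in $(x,f)\in L/d$. Assume that:*

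* *(a) $j\in W$ and $Li=Lj\circ f$;*
* *(b) for $(x,f)=(c_d,\mathrm{id}_d)$ there is an arrow $q$ with $qi=qj=\mathrm{id}_{c_d}$;*
* *(c) every $x\in E$ admits an arrow $c_{Lx}\to x$ in $W$.*

*Then $L$ is a localization at $W$.*

*Proof.* Let $\gamma\colon E\to K$ be the localization at $W$, and write $L=\bar L\gamma$. We must show that $\bar L$ is an equivalence. It is surjective on objects, and by (c) every object of $K$ is equivalent to some $c=c_d$. So it suffices to show that the map of presheaves on $K$ induced by $\bar L$,
$$r\colon\ P=\operatorname{Map}_K(-,c)\ \longrightarrow\ Q=\operatorname{Hom}_D(\bar L-,d),$$
is an equivalence.

By (a), $\gamma j$ is a natural equivalence. Hence
$$\theta=(\gamma j)^{-1}\circ\gamma i$$
is a cocone on $L/d\to E\to K$ with vertex $c$. By (F3) it gives a map $\gamma^*Q\to\gamma^*P$. Since $\gamma$ is a localization, $\gamma^*$ is fully faithful on presheaves. So this map comes from a map of presheaves on $K$,
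$$s\colon Q\to P,\qquad s(f)\simeq\theta_{(x,f)}.$$

By (a), $rs(f)=(Lj)^{-1}\circ Li=f$. Thus $rs$ is the identity on each of the sets $Q(x)$.

At the object $(c,\mathrm{id}_d)$, condition (b) shows that $\gamma q$ is inverse to $\gamma j$. Therefore
$$sr(\mathrm{id}_c)\simeq\theta_{(c,\mathrm{id}_d)}\simeq\gamma q\circ\gamma i\simeq\mathrm{id}_c.$$
By the Yoneda lemma, $sr\simeq\mathrm{id}_P$. Hence $r$ is an equivalence. ∎

## 3. Trees and their boundaries

This section recalls the definitions of [MW] and [W], in notation that covers all four cases. We take finite sets from a fixed set closed under the usual finite constructions, so that the categories are small.

**Trees.** A *tree* $T$ is a finite connected acyclic graph with at least one edge, together with a nonempty set $\partial T$ of univalent nodes, called *ends*. The other nodes are called *vertices*; they may also be univalent.

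An *arrow* is an oriented edge. We write $\operatorname{Ar}(T)$ for the set of arrows, $\bar e$ for the reverse of $e$, and $\operatorname{in}(v)$ for the set of arrows entering a vertex $v$. We identify each end with the arrow that starts at it.

A *subtree* $R$ is either a single edge with no vertices, or a nonempty connected set of vertices together with all incident edges. Its remaining nodes are its ends. Thus $\partial R$ is a set of arrows of $T$, and this set determines $R$.

For an arrow $e$, let $\partial_eT$ be the set of ends of $T$ *behind* $e$, that is, on the side of its source. The edge of $e$ together with everything behind it is a subtree, the *branch behind $e$*. The set of ends of this branch is
$$\{\bar e\}\sqcup\partial_eT. \tag{1}$$

A *rooted* tree has a distinguished end $*$, the root; its other ends are the leaves. A *plane* tree has a cyclic order on each set $\operatorname{in}(v)$. Walking around a subtree $R$ then gives a cyclic order on $\partial R$. Removing $\bar e$ from (1) gives a linear order on $\partial_eT$.

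**Morphisms.** A morphism $\alpha\colon S\to T$ in $\mathcal T$ is a map $\operatorname{Ar}(S)\to\operatorname{Ar}(T)$ that commutes with reversal and satisfies the following *vertex condition*:

> For each vertex $v$ of $S$, the map $\alpha$ takes $\operatorname{in}(v)$ bijectively onto $\partial R$ for some subtree $R$ of $T$.

In the plane cases these bijections must preserve the cyclic orders. In the rooted cases, arrows pointing towards the root must go to arrows pointing towards the root.

These are exactly the maps between the operads (cyclic operads, in the unrooted cases) freely generated by $S$ and $T$. Indeed, the generators of such an operad are the vertices, and its operations are given by the subtrees.

**Boundaries.** Let $\mathcal F$ be the category of nonempty finite sets, equipped with a base point in the rooted cases and with a cyclic order in the plane cases. Morphisms preserve base points. In the plane cases, a morphism $f\colon A\to B$ comes with a linear order on each fibre, such that listing the fibres in the cyclic order of $B$ gives the cyclic order of $A$. Fibres of composites are ordered lexicographically.

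Put $D=\mathcal F^{op}$. This gives the four categories in the table; in the plane cases the identification passes to the gaps between consecutive elements. For example, in the plane rooted case, the gaps of $A=\{*,1,\dots,n\}$ form the ordinal $[n]$, starting after $*$. A morphism $A\to B$ cuts $A$ into consecutive, possibly empty, fibres. The positions of the cuts form a monotone map from the gaps of $B$ to the gaps of $A$.

The functor $L\colon\mathcal T\to\mathcal F^{op}$ sends $T$ to $\partial T$. It sends $\alpha\colon S\to T$ to the map $\alpha^*\colon\partial T\to\partial S$ with fibres
$$(\alpha^*)^{-1}(b)=\partial_{\alpha(b)}T. \tag{2}$$
This makes sense because $\alpha$, being a map of operads, takes $\partial S$ to $\partial R$ for some subtree $R$, and each end of $T$ lies behind exactly one end of $R$. The same observation applied to branches gives functoriality.

**Collapse maps.** For $A\in\mathcal F$, the *corolla* $C_A$ is the tree with one vertex and $\partial C_A=A$. A *collapse map* is a morphism out of a corolla that takes ends to ends. For such a map the fibres (2) are singletons, so $L$ inverts it. Every tree $T$ has a *canonical collapse map* $C_{\partial T}\to T$, which is the identity on ends; take $R=T$ in the vertex condition.

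## 4. Proof of Theorem 1

We apply Lemma 3, with $W$ the set of collapse maps and $c_A=C_A$. The canonical collapse maps give condition (c).

Fix $A\in\mathcal F$. An object of $L/A$ is a tree $S$ with a morphism $f\colon A\to\partial S$ in $\mathcal F$. A morphism $(S,f)\to(T,g)$ is a morphism $\alpha\colon S\to T$ with $f=\alpha^*g$.

**The cylinder.** Let $M_f$ be the mapping cylinder of $f\colon A\to\partial S\subset S$. That is, for each $a\in A$ add to $S$ a new node $a$ and an edge joining it to $f(a)$. Declare $A$ to be the set of ends. Each old end $b\in\partial S$ becomes a vertex $v_b$, with
$$\operatorname{in}(v_b)=\{\bar b\}\sqcup f^{-1}(b). \tag{3}$$
In the plane cases, order this set cyclically as written. In the rooted cases, take the base point of $A$ as the root. It is joined to the old root, so the direction towards the root is unchanged on $S$.

Passing from $S$ to $M_f$ replaces each end $b$ by the fibre $f^{-1}(b)$. Hence, including the orders in the plane cases,
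$$\partial M_f=A,\qquad \partial_eM_f=f^{-1}(\partial_eS)\quad\text{for }e\in\operatorname{Ar}(S). \tag{4}$$

Let $i\colon S\to M_f$ be the subtree inclusion, and let $j\colon C_A\to M_f$ be the canonical collapse map. On arrows they are the two inclusions into
$$\operatorname{Ar}(M_f)=\operatorname{Ar}(S)\sqcup\operatorname{Ar}(C_A).$$
By (2) and (4), $i^*=f$ and $j^*=\mathrm{id}_A$. This is condition (a).

**Naturality.** For $\alpha\colon(S,f)\to(T,g)$, define $M_f\to M_g$ on arrows to be $\alpha\sqcup\mathrm{id}$. It respects reversal and, in the rooted cases, the direction towards the root. The vertex condition holds at the vertices of $S$, since subtrees of $T$ are subtrees of $M_g$. For a new vertex $v_b$, equations (2) and (4) give
$$f^{-1}(b)=g^{-1}(\partial_{\alpha(b)}T)=\partial_{\alpha(b)}M_g,$$
as ordered sets in the plane cases. So (3) is mapped isomorphically onto
$$\{\overline{\alpha(b)}\}\sqcup\partial_{\alpha(b)}M_g .$$
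By (1), this is the set of ends of the branch of $M_g$ behind $\alpha(b)$. Thus $\alpha\sqcup\mathrm{id}$ is a morphism of trees. Since morphisms are maps of sets of arrows, the formula $\alpha\sqcup\mathrm{id}$ makes $M$ a functor and makes $i$ and $j$ natural.

**The retraction.** For $(S,f)=(C_A,\mathrm{id})$, the tree $M_f$ is $C_A$ with each edge cut in two. Let $q$ be the fold map
$$\operatorname{Ar}(C_A)\sqcup\operatorname{Ar}(C_A)\to\operatorname{Ar}(C_A).$$
It respects reversal and directions. It takes the arrows entering the central vertex to $\partial C_A$, and it takes $\operatorname{in}(v_a)$ to the ends $\{\bar a,a\}$ of a one-edge subtree. So $q$ is a morphism, and $qi=qj=\mathrm{id}$. This is condition (b), and Lemma 3 proves Theorem 1. ∎

## 5. Proof of Theorem 2

We first recall the definitions.

A functor $X\colon\mathcal T^{op}\to\mathcal C$ is *invertible* if it inverts the collapse maps. An edge $e$ between two vertices cuts a tree $T$ into two subtrees $T'$ and $T''$ that share only the edge $e$. The functor $X$ is *Segal* if it takes every resulting square of inclusions, shown on the left, to a pullback.

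$$
\begin{array}{ccc}
e&\longrightarrow&T'\\
\downarrow&&\downarrow\\
T''&\longrightarrow&T
\end{array}
\qquad\qquad
\begin{array}{ccc}
\{k,l\}&\longrightarrow&\{k,\dots,l\}\\
\downarrow&&\downarrow\\
\{0,\dots,k,l,\dots,n\}&\longrightarrow&[n]
\end{array}
\tag{5}
$$

A simplicial object is *2-Segal* if it takes the square on the right to a pullback for all $0\le k\le l\le n$. In the left column of that square, $k$ and $l$ count as distinct elements even when $k=l$. This is the convention of [W], called "unital 2-Segal" in [DKa]. In the other three cases, a functor on $D^{op}$ is *2-Segal* if its restriction along the forgetful functor $\Delta\to D$ is.

The rooted linear trees form a copy of $\Delta$ in $\Omega_\pi$. A Segal presheaf on $\mathcal T$ is *complete* if its restriction along $\Delta\to\Omega_\pi\to\mathcal T$ is a complete Segal space in Rezk's sense (cf. [BM, §3]). As in [W], following Cisinski and Moerdijk [CM], *non-symmetric* and *symmetric ∞-operads* are the complete Segal presheaves on $\Omega_\pi$ and $\Omega$ respectively. All these conditions define full subcategories.

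*Proof of Theorem 2.* By Theorem 1, $L^*$ identifies $\operatorname{Fun}(D^{op},\mathcal C)$ with the ∞-category of invertible functors $\mathcal T^{op}\to\mathcal C$. We show that $Y$ is 2-Segal if and only if $L^*Y$ is Segal.

Every square of trees in (5) comes from one in $\Omega_\pi$: choose a root and a plane structure on $T$ if it lacks them. Also, $L$ commutes with the forgetful functors. So we may assume $\mathcal T=\Omega_\pi$.

Draw $T$ with its ends at infinity and its root at the bottom, and number its leaves $1,\dots,n$. Then $LT=[n]$ is the set of regions into which $T$ divides the plane. Let $k\le l$ be the regions to the left and right of $e$. The upper subtree $T'$ has leaves $k+1,\dots,l$, and the lower subtree $T''$ has leaves $1,\dots,k,e,l+1,\dots,n$. So $L$ takes the left square in (5) to the right square.

Every triple $k\le l\le n$ occurs in this way: graft a corolla with $l-k$ leaves onto leaf number $k+1$ of a corolla with $n-l+k+1$ leaves. The two conditions therefore ask that the same squares be pullbacks.

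Finally, by (2), $L$ is constant on the rooted linear trees, with value $[1]$. So if $Y$ takes values in spaces, the restriction of $L^*Y$ to these trees is a constant simplicial space. Every constant simplicial space is a complete Segal space. Hence every invertible Segal presheaf is complete. ∎

In the plane unrooted case, the comparison of complete Segal presheaves with other models of cyclic ∞-operads was conjectural in [W]. It has since been supplied by Doherty and Hackney [DH], and it is not used above.
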